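\documentclass[preprint,pre]{revtex4}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsfonts}

\begin{document}
\title{Optimal rational $q$-Stirling's formula in Tsallis statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We present a convergent $q$-Stirling's formula whose correction term is
$n^{-q}$ times a rational function of degree $N$ in $n^{2}$. For every $q>0$
its error is $O(\Lambda^{N})$ uniformly over all natural numbers $n$, where
$\Lambda=\exp(-2\pi K^{\prime}/K)\simeq1/3096$ and $K,K^{\prime}$ are the
complete elliptic integrals of modulus $1/2$. We also prove that no correction
of this form is better by more than a constant factor, even if finitely many
$n$ are disregarded. Moreover, we derive upper and lower bounds for the
$q$-logarithm of the $q$-factorial whose gap has the same optimal order. The
cases $q=1$ and $q=2$ give the corresponding results for $\ln n!$ and for the
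harmonic numbers.
\end{abstract}
\maketitle

\section{Introduction}

The combinatorics of Tsallis statistics \cite{Ts88} is built on the
$q$-\textit{logarithm} and the $q$-\textit{product} \cite{NLW03,Bo04}:
\begin{equation}
\ln_{q}x:=\frac{x^{1-q}-1}{1-q},\qquad
x\otimes_{q}y:=\left[x^{1-q}+y^{1-q}-1\right]^{\frac{1}{1-q}}.
\end{equation}
They satisfy $\ln_{q}(x\otimes_{q}y)=\ln_{q}x+\ln_{q}y$, and they reduce to
$\ln x$ and $xy$ at $q=1$. For the $q$-\textit{factorial}
$n!_{q}:=1\otimes_{q}\cdots\otimes_{q}n$ this gives
\begin{equation}
\ln_{q}(n!_{q})=\sum_{k=1}^{n}\ln_{q}k.
\end{equation}
We take this sum as the definition of the left side for all $q>0$ and
$n\in\mathbb{N}$. Suyari \cite{Su04} proved the
$q$-\textit{Stirling's formula}
\begin{equation}
\ln_{q}(n!_{q})=S_{q}(n)+\theta_{n,q},\qquad
S_{q}(n):=\int_{1}^{n}\ln_{q}x\,dx+\frac{1}{2}\ln_{q}n-\delta_{q},
\label{suyari}
\end{equation}
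where $\delta_{q}$ is independent of $n$ and $\theta_{n,q}\rightarrow0$ as
$n\rightarrow\infty$. He also enclosed $\ln_{q}(n!_{q})$ between two bounds
whose gap is $1/8$. The formula connects the $q$-multinomial coefficient with
Tsallis entropy \cite{Su06}, and it is the starting point of recent work on the
generalized binomial distribution \cite{SS26}.

The constant $\delta_{q}$ and the size of $\theta_{n,q}$ were left open in
\cite{Su04}. Both follow from the Euler--Maclaurin formula, which Okamura
\cite{Ok24,Ok25} applied to the $q$-deformed combinatorics to all orders. In
the notation of (\ref{suyari}),
\begin{equation}
\delta_{q}=\frac{1}{2-q}-\frac{\zeta(q-1)+\frac{1}{2}}{1-q},\qquad
\theta_{n,q}\sim\frac{1}{n^{q}}\left(\frac{1}{12}-\frac{q(q+1)}{720\,n^{2}}
+\cdots\right),\label{series}
\end{equation}
where $\delta_{1}$ and $\delta_{2}$ are understood as limits. The series is the
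expansion of a Hurwitz zeta function, for which Nemes \cite{Ne17} gave error
bounds. It diverges for every $n$.

Convergent formulas are obtained by replacing the series with a rational
function of $n^{2}$. For $q=1$ this is Stieltjes' continued fraction
\cite{Ch80}. The work closest to the present paper is that of Pr\'{e}vost
\cite{Pr19}, who proved the convergence of Pad\'{e} approximants for the Hurwitz
zeta function, and of Pr\'{e}vost and Rivoal \cite{PR21a,PR21b}, who bounded
their errors. For fixed $n$ these approximants converge slowly: the error at
degree $N$ is at least of order $N^{-4n}$ (see subsection III E). Geometric
convergence is obtained in those papers by shifting the argument in proportion
to $N$, which brings a growing number of terms $(n+k)^{1-q}$ into the formula.
Minimax rational approximations of $\ln\Gamma$ have also been computed
numerically for particular degrees and intervals \cite{CH67}.

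In the present paper we determine, up to a constant factor, the smallest error
that a rational correction of degree $N$ in $n^{2}$ can have on the natural
numbers, and we construct a formula with this error. To our knowledge, not even
the exponential rate of this error was known for any $q$, including $q=1$.
Section II recalls an integral representation of $\theta_{n,q}$. Section III
presents the formula, its derivation, its optimality and the resulting
inequalities.

Throughout the paper $q>0$ is fixed. The letters $c$ and $C$ denote positive
constants which may change from line to line. Unless stated otherwise, they
depend only on $q$ and on the integer $n_{0}$ introduced in section III. The
same applies to the constants in $O(\cdot)$ and in $X\asymp Y$, which means
$cY\leq X\leq CY$.

\section{Representation of the remainder by means of a positive weight}

The remainder in (\ref{suyari}) is expressed by
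\begin{equation}
\theta_{n,q}=n^{2-q}F(n^{2}),\qquad
F(s):=\int_{0}^{\infty}\frac{w(t)\,dt}{s+t^{2}},\label{repr}
\end{equation}
where
\begin{equation}
w(t):=\frac{2t^{q-1}}{\Gamma(q)}\sum_{k=1}^{\infty}(2\pi k)^{q-2}e^{-2\pi kt}.
\end{equation}
This is classical for $q=1$, and an equivalent form for the Hurwitz zeta
function is Theorem 1 of \cite{Pr19}. We include a short proof.

By (\ref{suyari}), $\theta_{n,q}$ is the error of the trapezoidal rule for
$\ln_{q}x$ on $[n,\infty)$. Inserting
$\ln_{q}x=\Gamma(q)^{-1}\int_{0}^{\infty}(e^{-u}-e^{-xu})u^{q-2}du$, we obtain
\begin{align}
\theta_{n,q}&=\sum_{k=n}^{\infty}\left[\int_{k}^{k+1}\ln_{q}x\,dx
-\frac{\ln_{q}k+\ln_{q}(k+1)}{2}\right]\nonumber\\
&=\frac{1}{\Gamma(q)}\int_{0}^{\infty}\left(\frac{1}{2}\coth\frac{u}{2}
-\frac{1}{u}\right)u^{q-2}e^{-nu}du
=\frac{2}{\Gamma(q)}\sum_{k=1}^{\infty}\int_{0}^{\infty}
\frac{u^{q-1}e^{-nu}\,du}{u^{2}+4\pi^{2}k^{2}}.
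\end{align}
All terms are positive, so the sums and integrals may be interchanged. The
substitution $u=2\pi kt/n$ in the $k$-th term yields (\ref{repr}). From the
definition of $w$,
\begin{equation}
\int_{0}^{\infty}w\,dt=\frac{1}{12},\qquad
w(t)\geq c\,t^{q-1}e^{-2\pi t}\ \ (t>0),\qquad
w(t)\leq C\,t^{q-1}e^{-2\pi t}\ \ (t\geq1).\label{w}
\end{equation}

\section{Optimal $q$-Stirling's formula}

\subsection{Rational corrections and the main result}

For $N,n_{0}\in\mathbb{N}$, the best error of degree $N$ is defined by
\begin{equation}
E_{N}(q,n_{0}):=\inf_{r}\ \sup_{n\in\mathbb{N},\ n\geq n_{0}}
\left\vert\ln_{q}(n!_{q})-S_{q}(n)-n^{-q}r(n^{2})\right\vert.
\end{equation}
Here $r=P/Q$, where $P$ and $Q$ are complex polynomials of degree at most $N$
and $Q(n^{2})\neq0$ for $n\geq n_{0}$. Truncations of the series (\ref{series})
and its Pad\'{e} approximants are corrections of this form. Put
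\begin{equation}
K:=\int_{0}^{\pi/2}\frac{d\phi}{\sqrt{1-\frac{1}{4}\sin^{2}\phi}},\qquad
K^{\prime}:=\int_{0}^{\pi/2}\frac{d\phi}{\sqrt{1-\frac{3}{4}\sin^{2}\phi}},\qquad
\Lambda:=\exp\left(-\frac{2\pi K^{\prime}}{K}\right).
\end{equation}
The tabulated values $K\simeq1.68575$ and $K^{\prime}\simeq2.15652$ give
$\Lambda\simeq3.230\times10^{-4}$.

The main result is the following. \textit{For every $q>0$ and
$n_{0}\in\mathbb{N}$,}
\begin{equation}
c\,\Lambda^{N}\leq E_{N}(q,n_{0})\leq C\,\Lambda^{N}\qquad
\text{\textit{for all }}N\geq1.\label{main}
\end{equation}
Thus each additional degree gains about $3.49$ decimal digits for all $n$ at
once. The rate does not depend on $q$, and no power of $N$ appears.

The upper bound is attained as follows. \textit{Let
$M_{N}:=\lfloor2\pi N/(3K)\rfloor$, and let $M$ be $M_{N}$ or $M_{N}+1$. The
next subsection constructs positive numbers $a_{j},t_{j}$, independent of $n$,
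such that}
\begin{equation}
\ln_{q}(n!_{q})=S_{q}(n)+n^{2-q}\sum_{j=1}^{N}\frac{a_{j}}{n^{2}+t_{j}^{2}}
+(-1)^{M}\varepsilon_{n}\label{formula}
\end{equation}
\textit{with}
\begin{equation}
\varepsilon_{n}=0\quad(1\leq n\leq M),\qquad
0\leq\varepsilon_{n}\leq C\left(\frac{N}{n}\right)^{q}\Lambda^{N}\quad(n>M).
\label{error}
\end{equation}
We call (\ref{formula}) the \textit{optimal $q$-Stirling's formula}. Since
$2\pi/(3K)\simeq1.2424$, we have $N\leq M\leq2N$. Hence (\ref{error}) implies
the upper bound in (\ref{main}).

The proof uses several known ideas. Multipoint Pad\'{e} approximation of
functions like $F$ goes back to Gonchar and L\'{o}pez Lagomasino \cite{GL78}.
Equilibrium problems with an external field were used to find rates of
rational approximation by Gonchar and Rakhmanov \cite{GR89}, and the density
constraint imposed by a lattice is due to Rakhmanov \cite{Ra96} (see also
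\cite{DS97}). Discretization by centers of mass is a standard device
\cite{To94}, as is the exchange of particles and holes \cite{BKMM07}. The new
parts are the explicit equilibrium pair (\ref{nu})--(\ref{mu}) and the matching
estimates which lose only a constant factor.

\subsection{Construction of the formula}

We introduce two densities:
\begin{align}
\nu(u)&:=\left\{
\begin{array}{ll}
1 & \text{if}\quad0\leq u\leq\sqrt{3},\\
1-\dfrac{3}{\pi}\arccos\dfrac{3+u^{2}}{2u^{2}}\quad & \text{if}\quad u>\sqrt{3},
\end{array}\right.\label{nu}\\
\mu(u)&:=\frac{3}{2\pi}\operatorname{arccosh}\frac{3-u^{2}}{2u^{2}}
\qquad(0<u\leq1).\label{mu}
\end{align}
After scaling, $\nu$ will describe the interpolation points. It equals $1$
where every integer is used, and $\nu(u)\asymp u^{-2}$ for $u\geq\sqrt{3}$. The
density $\mu$ will describe the poles of a trial function. With
$\Delta(y):=y(1+y)(3-y)$, differentiation gives
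\begin{equation}
-\nu^{\prime}(u)=\frac{6\sqrt{3}}{\pi\sqrt{|\Delta(u^{2})|}}\quad(u>\sqrt{3}),
\qquad
-2\mu^{\prime}(u)=\frac{6\sqrt{3}}{\pi\sqrt{|\Delta(-u^{2})|}}\quad(0<u<1).
\label{deriv}
\end{equation}
Integrating by parts and substituting $u=\cos\phi$ and $u=\sqrt{3}/\cos\phi$,
respectively, we find
\begin{equation}
\int_{0}^{1}\mu\,du=m:=\frac{3\sqrt{3}K}{2\pi},\qquad
\int_{0}^{\infty}\nu\,du=2m.
\end{equation}
We also put $m_{1}:=2m-\sqrt{3}>0$ and $\kappa:=3\sqrt{3}K^{\prime}$, so that
\begin{equation}
\Lambda=e^{-\kappa/m},\qquad M_{N}=\lfloor\sqrt{3}N/m\rfloor.
\end{equation}

Given $N$ and $M$, let
\begin{equation}
\lambda:=\frac{M+\frac{1}{2}}{\sqrt{3}},\qquad
p:=N-\left\lceil\frac{M}{2}\right\rceil\geq0.\label{lambda}
\end{equation}
Divide $[\sqrt{3},\infty)$ into $p$ consecutive intervals of equal $\nu$-mass,
and let $v_{j}$ be the $\nu$-average of $u^{-2}$ over the $j$-th interval.
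Define
\begin{equation}
\Omega_{M}(s):=\prod_{k=1}^{M}(s-k^{2}),\qquad
\Pi(y):=\prod_{j=1}^{p}(1-v_{j}y),\qquad
\omega(s):=\Omega_{M}(s)\,\Pi(s/\lambda^{2})^{2},
\end{equation}
where $\Pi=1$ if $p=0$. Then $\deg\omega\leq2N$, and the measure
$d\alpha(t):=w(t)\,dt/\omega(-t^{2})$ has the constant sign $(-1)^{M}$. Let $Q$
be the monic orthogonal polynomial of degree $N$ determined by
\begin{equation}
\int_{0}^{\infty}Q(-t^{2})\,t^{2i}\,d\alpha(t)=0\qquad(0\leq i<N).\label{orth}
\end{equation}
Its zeros are simple and negative, and we denote them by $-t_{j}^{2}$. Finally,
define
\begin{equation}
R(s):=\frac{1}{Q(s)}\int_{0}^{\infty}
\frac{Q(s)\,\omega(-t^{2})-Q(-t^{2})\,\omega(s)}{s+t^{2}}\,d\alpha(t).
\end{equation}
With $y=-t^{2}$, the integrand equals
\begin{equation}
\omega(y)\frac{Q(s)-Q(y)}{s-y}-Q(y)\frac{\omega(s)-\omega(y)}{s-y}.
\end{equation}
By (\ref{orth}) and $\deg\omega\leq2N$, its integral is a polynomial in $s$ of
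degree less than $N$. Therefore
\begin{equation}
R(s)=\sum_{j=1}^{N}\frac{a_{j}}{s+t_{j}^{2}}.
\end{equation}
The residue $a_{j}$ is $\omega(-t_{j}^{2})$ times the Gauss quadrature weight of
$\alpha$ at the node $y=-t_{j}^{2}$. Both factors have the sign $(-1)^{M}$, so
$a_{j}>0$. This completes the definition of (\ref{formula}).

\subsection{Derivation of the error bound}

We first state three estimates, which are used here and in the next
subsection.

(i) Consider the continuous potentials
\begin{equation}
A(z):=\int_{0}^{\infty}\ln\left\vert1-\frac{z^{2}}{u^{2}}\right\vert\nu(u)\,du,
\qquad
B(z):=\int_{0}^{1}\ln\left\vert1+\frac{z^{2}}{u^{2}}\right\vert\mu(u)\,du,
\end{equation}
and put $h:=A-2B$ and $g(\tau):=h(i\tau)+2\pi\tau$. Then
\begin{gather}
h(\xi)\text{ is strictly decreasing on }[0,\sqrt{3}],\qquad
h(\xi)=-\kappa\quad(\xi\geq\sqrt{3}),\label{hreal}\\
g(\tau)=0\quad(0\leq\tau\leq1),\qquad
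g(\tau)\text{ is positive and convex for }\tau>1.\label{himag}
\end{gather}
The proof is given in appendix A.

(ii) Let $\sigma$ be a positive multiple of one of the following measures on a
compact interval $J$:
\begin{itemize}
\item[(a)] the image of $\mu(u)\,du$ under $u\mapsto u^{2}$;
\item[(b)] the image of $\nu(u)\,du$, $u\geq\sqrt{3}$, under $u\mapsto u^{-2}$;
\item[(c)] the image of $(1-\nu(u))\,du$, $\sqrt{3}\leq u\leq Y$, under
$u\mapsto u^{2}$, where $Y>\sqrt{3}$ is arbitrary.
\end{itemize}
Suppose that the total mass of $\sigma$ is an integer. Divide $J$ into
consecutive intervals of mass $1$, and let $y_{j}$ be their centers of mass.
Then $D(y):=\sum_{j}\ln|y-y_{j}|-\int\ln|y-v|\,d\sigma(v)$ satisfies
\begin{equation}
D(y)\leq C\quad(y\in\mathbb{R}),\qquad
D(y)\geq0\quad(y\in\mathbb{R}\setminus J),\label{disc}
\end{equation}
with an absolute constant $C$. This is unchanged by a dilation of the variable
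$y$. The proof is given in appendix B.

(iii) For $L\in\mathbb{N}$ let $V_{L}(z):=\int_{0}^{L+1/2}\ln|z^{2}-u^{2}|\,du$.
Then, for $t\geq0$ and $n\in\mathbb{N}$,
\begin{equation}
|\Omega_{L}(-t^{2})|\asymp\frac{e^{V_{L}(it)}}{1+t},\qquad
|\Omega_{L}(n^{2})|\asymp\frac{e^{V_{L}(n)}}{n}\ \ (n>L),\qquad
|\Omega_{L}^{\prime}(n^{2})|\asymp\frac{e^{V_{L}(n)}}{n^{2}}\ \ (n\leq L).
\label{lattice}
\end{equation}
Indeed, $V_{L}(z)=\sum_{|k|\leq L}\int_{k-1/2}^{k+1/2}\ln|z-u|\,du$, and the
$k$-th term equals $\ln|z-k|+O(|z-k|^{-2})$ when $|z-k|\geq1$. The errors have a
bounded sum. For $z=it$ the term $k=0$ is $\ln(1+t)+O(1)$, and for $z=n\leq L$
the term $k=n$ is a constant. The remaining products of the factors $|z-k|$ are
$|\Omega_{L}(-t^{2})|$, $n|\Omega_{L}(n^{2})|$ and
$2n^{2}|\Omega_{L}^{\prime}(n^{2})|$, respectively. This proves
(\ref{lattice}).

We now prove (\ref{error}). For $s>0$, the definition of $R$ gives
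\begin{equation}
F(s)-R(s)=\frac{\omega(s)}{Q(s)}\int_{0}^{\infty}
\frac{Q(-t^{2})}{s+t^{2}}\,d\alpha(t).
\end{equation}
For any real polynomial $T$ of degree at most $N$, (\ref{orth}) implies
\begin{equation}
T(s)\int_{0}^{\infty}\frac{Q(-t^{2})}{s+t^{2}}\,d\alpha(t)
=\int_{0}^{\infty}\frac{Q(-t^{2})T(-t^{2})}{s+t^{2}}\,d\alpha(t).\label{QT}
\end{equation}
Taking $T=Q$, we obtain
\begin{equation}
F(s)-R(s)=\frac{\omega(s)}{Q(s)^{2}}\int_{0}^{\infty}
\frac{Q(-t^{2})^{2}}{s+t^{2}}\,d\alpha(t).\label{exact}
\end{equation}
Since $\omega(n^{2})=0$ for $n\leq M$ and $\omega(n^{2})\geq0$ for $n>M$, the
vanishing and the sign of $\varepsilon_{n}$ in (\ref{error}) follow. Applying
the Cauchy--Schwarz inequality to (\ref{QT}) and using (\ref{exact}), we also
get
\begin{equation}
|F(s)-R(s)|\leq\frac{|\omega(s)|}{T(s)^{2}}\int_{0}^{\infty}
\frac{T(-t^{2})^{2}}{|\omega(-t^{2})|}\,\frac{w(t)\,dt}{s+t^{2}}
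\qquad(T(s)\neq0).\label{trial}
\end{equation}

From now on we write $\xi=n/\lambda$ and $\tau=t/\lambda$. Let $A_{1}$ be the
part of the integral $A$ over $u\geq\sqrt{3}$. We apply (ii) to the measure (b)
with total mass $p$, at the points $y=\xi^{-2}$ and $y=-\tau^{-2}$. This gives
\begin{equation}
\ln|\Pi(\xi^{2})|\leq\frac{p}{m_{1}}A_{1}(\xi)+C,\qquad
\ln|\Pi(-\tau^{2})|\geq\frac{p}{m_{1}}A_{1}(i\tau).\label{Pi}
\end{equation}
Next we apply (ii) to the measure (a) with total mass $N$, at the points
$y=-\xi^{2}$ and $y=\tau^{2}$. A suitable constant multiple $T(s)$ of
$\prod_{j}(s/\lambda^{2}+y_{j})$ then satisfies
\begin{equation}
\ln|T(n^{2})|\geq\frac{N}{m}B(\xi),\qquad
\ln|T(-t^{2})|\leq\frac{N}{m}B(i\tau)+C.\label{T}
\end{equation}
By (\ref{lambda}), $V_{M}(\lambda z)=V_{M}(0)+\lambda(A(z)-A_{1}(z))$. Thus
(\ref{lattice}), (\ref{Pi}) and (\ref{T}) yield, for $n>M$ and $t>0$,
\begin{equation}
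\frac{|\omega(n^{2})|}{T(n^{2})^{2}}\leq\frac{C}{n}\,e^{V_{M}(0)+W(\xi)},\qquad
\frac{T(-t^{2})^{2}}{|\omega(-t^{2})|}\leq C(1+t)\,e^{-V_{M}(0)-W(i\tau)},
\label{ratios}
\end{equation}
where
\begin{equation}
W:=\lambda h+\left(\frac{2p}{m_{1}}-\lambda\right)A_{1}
-2\left(\frac{N}{m}-\lambda\right)B.
\end{equation}
Both coefficients in parentheses are bounded, by the choice of $M$, $\lambda$
and $p$. Moreover,
\begin{equation}
A_{1}(z)=m_{1}\ln(1+|z|^{2})+O(1),\qquad B(z)=m\ln(1+|z|^{2})+O(1).
\label{growth}
\end{equation}
This holds because, in the variables of (a) and (b), the two measures have
compact support and continuous potentials. Since
$2p-\lambda m_{1}-2N+2\lambda m=2p-2N+M+\frac{1}{2}=\pm\frac{1}{2}$, we obtain
\begin{equation}
|W(z)-\lambda h(z)|\leq\ln(1+|z|)+C.\label{W}
\end{equation}

If $n>M$, then $\xi>\sqrt{3}$ and hence $h(\xi)=-\kappa$. Substituting
(\ref{ratios}) and (\ref{W}) into (\ref{trial}) yields
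\begin{equation}
|F(n^{2})-R(n^{2})|\leq\frac{C\xi}{n^{3}}\,e^{-\kappa\lambda}
\int_{0}^{\infty}(1+t)(1+\tau)\,e^{2\pi t-\lambda g(\tau)}\,w(t)\,dt.
\end{equation}
By (\ref{w}) and $g\geq0$, the part $t\leq1$ of the integral is bounded. The
part $t\geq1$ is at most
\begin{equation}
C\lambda^{q+1}\int_{0}^{\infty}\tau^{q}(1+\tau)\,e^{-\lambda g(\tau)}d\tau
\leq C\lambda^{q+1},
\end{equation}
because $\lambda\geq\sqrt{3}/2$ and $g$ grows at least linearly at infinity by
(\ref{himag}). Therefore
\begin{equation}
\varepsilon_{n}=n^{2-q}|F(n^{2})-R(n^{2})|
\leq C\left(\frac{\lambda}{n}\right)^{q}e^{-\kappa\lambda}.
\end{equation}
Since $\lambda=N/m+O(1)$ and $e^{-\kappa/m}=\Lambda$, (\ref{error}) is proved.

\subsection{Optimality of the formula}

This subsection proves the lower bound in (\ref{main}). Here $r=P/Q$ is an
arbitrary admissible rational function, and $E<\infty$ is its error on
$n\geq n_{0}$. By (\ref{repr}),
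\begin{equation}
|n^{2}F(n^{2})-r(n^{2})|\leq E\,n^{q}\qquad(n\geq n_{0}).\label{E}
\end{equation}
We construct a linear combination of these differences in which $P$ cancels.
Put
\begin{equation}
b:=q+2n_{0},\qquad l:=\lceil b/4\rceil,\qquad d:=2(N+l+n_{0}+1),\qquad L:=d^{2}.
\end{equation}
The scale $\lambda$ is now chosen so that
\begin{equation}
\int_{0}^{L+1/2}\nu(u/\lambda)\,du=d+\frac{1}{2}.\label{lambda2}
\end{equation}
Such a $\lambda$ exists, because the left side increases continuously from $0$
to $L+\frac{1}{2}$. Since $\nu=1$ on $[0,\sqrt{3}]$, we have
$\sqrt{3}\lambda\leq d+\frac{1}{2}$. Hence the omitted tail
$\int_{L+1/2}^{\infty}\nu(u/\lambda)\,du$ is $O(\lambda^{2}/L)=O(1)$. The
integral over the whole half-line is $2m\lambda$, so that
\begin{equation}
N+l+1\leq m\lambda\leq N+C.\label{lambda3}
\end{equation}
As before, $\xi=n/\lambda$ and $\tau=t/\lambda$. Let
$U(z):=\int_{0}^{L+1/2}\ln|z^{2}-u^{2}|\,\nu(u/\lambda)\,du$. For real or
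imaginary $z$ with $|z|\leq L$,
\begin{equation}
U(z)=U(0)+\lambda A(z/\lambda)+O(1),\label{U}
\end{equation}
since the tail is at most
$C\lambda^{2}\int_{L}^{\infty}\left\vert\ln|1-z^{2}/u^{2}|\right\vert u^{-2}du
\leq C\lambda^{2}/L$.

By (\ref{lambda2}), the measure $(1-\nu(u/\lambda))\,du$ on
$[\sqrt{3}\lambda,L+\frac{1}{2}]$ has the integer mass $L-d$. Its image under
$u\mapsto u^{2}$ is a dilated measure of type (c), and its potential at $z^{2}$
is $V_{L}(z)-U(z)$. Let $y_{1},\ldots,y_{L-d}$ be the points given by (ii), and
define
\begin{equation}
H(s):=\prod_{j=1}^{L-d}(s-y_{j})\prod_{1\leq k<n_{0}}(s-k^{2}).
\end{equation}
From (\ref{disc}), (\ref{lattice}) and (\ref{U}), for $0<t\leq\lambda$ and
$n_{0}\leq n\leq L$,
\begin{equation}
\left\vert\frac{H(-t^{2})}{\Omega_{L}(-t^{2})}\right\vert
\geq c\,t^{2n_{0}-1}e^{-U(0)-\lambda A(i\tau)},\qquad
\left\vert\frac{H(n^{2})}{\Omega_{L}^{\prime}(n^{2})}\right\vert
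\leq C\,n^{2n_{0}}e^{-U(0)-\lambda A(\xi)}.\label{H}
\end{equation}

For a polynomial $G$ of degree at most $L-2$, partial fractions give
\begin{equation}
\sum_{n=1}^{L}\frac{G(n^{2})}{\Omega_{L}^{\prime}(n^{2})}=0,\qquad
\sum_{n=1}^{L}\frac{n^{2}G(n^{2})}{\Omega_{L}^{\prime}(n^{2})(n^{2}+t^{2})}
=\frac{t^{2}G(-t^{2})}{\Omega_{L}(-t^{2})}.
\end{equation}
Let $Q^{\ast}$ be $Q$ with conjugated coefficients. We use the first identity
with $G=HQ^{\ast}P$ and the second with $G=HQ^{\ast}Q$. Both degrees are at most
$L-d+n_{0}-1+2N\leq L-2$. Since $H(n^{2})=0$ for $n<n_{0}$, we obtain
\begin{equation}
\sum_{n=n_{0}}^{L}\frac{H(n^{2})|Q(n^{2})|^{2}}{\Omega_{L}^{\prime}(n^{2})}
\left(n^{2}F(n^{2})-r(n^{2})\right)
=\int_{0}^{\infty}\frac{t^{2}H(-t^{2})}{\Omega_{L}(-t^{2})}\,
|Q(-t^{2})|^{2}\,w(t)\,dt.\label{dual}
\end{equation}
All zeros of $H$ and $\Omega_{L}$ are positive, so the integrand has a constant
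sign. Put
\begin{equation}
\Phi(z):=|Q(\lambda^{2}z^{2})|^{2}e^{-2\lambda B(z)},\qquad
Z:=\int_{0}^{1}\tau^{b}\,\Phi(i\tau)\,d\tau>0.
\end{equation}
On the right side of (\ref{dual}) we keep only $t\leq\lambda$, where
$\lambda A(i\tau)+2\pi t=2\lambda B(i\tau)$ by (\ref{himag}). By (\ref{w}) and
(\ref{H}), its absolute value is at least $c\,e^{-U(0)}\lambda^{b+1}Z$.
Estimating the left side by (\ref{E}) and (\ref{H}), we arrive at
\begin{equation}
cZ\leq\frac{E}{\lambda}\sum_{n=n_{0}}^{L}e^{-\lambda h(\xi)}\,\xi^{b}\,\Phi(\xi).
\label{key}
\end{equation}

It remains to bound $\Phi(\xi)$ by $Z$. The function
$|z^{2l}(1+z^{2})|^{2}\Phi(z)$ is even and continuous. It is subharmonic outside
the segment $[-i,i]$, where $B$ is harmonic, and it is bounded by (\ref{growth})
and (\ref{lambda3}). Hence its value at $\xi>0$ does not exceed its average with
respect to the harmonic measure of the segment \cite{Ran95}. Folded onto
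$0<\tau<1$, this probability measure has the density
\begin{equation}
\chi_{\xi}(\tau)=\frac{2}{\pi}\,
\frac{\xi\sqrt{1+\xi^{2}}}{(\xi^{2}+\tau^{2})\sqrt{1-\tau^{2}}}.\label{chi}
\end{equation}
Using $4l\geq b$, we find
\begin{equation}
\xi^{4l}(1+\xi^{2})^{2}\Phi(\xi)
\leq\int_{0}^{1}\tau^{4l}(1-\tau^{2})^{2}\Phi(i\tau)\chi_{\xi}(\tau)\,d\tau
\leq\frac{\sqrt{1+\xi^{2}}}{\xi}\,Z.
\end{equation}
Thus $\xi^{b}\Phi(\xi)\leq\xi^{-4}Z$ for $\xi>1$, and
$\xi^{b}\Phi(\xi)\leq\lambda^{4l+1}Z$ for $1/\lambda\leq\xi\leq1$. By
(\ref{hreal}), $h\geq-\kappa$ on the positive axis and $h\geq h(1)>-\kappa$ on
$[0,1]$. Substituting these bounds into (\ref{key}) and dividing by $Z$ yields
\begin{equation}
c\leq E\,e^{\kappa\lambda}\left(\frac{1}{\lambda}\sum_{n>\lambda}
\frac{\lambda^{4}}{n^{4}}+\lambda^{4l+1}e^{-\lambda(h(1)+\kappa)}\right)
\leq C\,E\,e^{\kappa\lambda}.
\end{equation}
By (\ref{lambda3}), $E\geq c\Lambda^{N}$ with $c$ independent of $r$. This
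completes the proof of (\ref{main}).

\subsection{Inequalities concerning the optimal $q$-Stirling's formula}

One of $M_{N}$ and $M_{N}+1$ is even and the other is odd. Let $R_{N}^{-}$ and
$R_{N}^{+}$ be the corresponding functions $R$, in this order. Then
(\ref{formula}) and (\ref{error}) give, for all $q>0$ and $n,N\in\mathbb{N}$,
\begin{gather}
S_{q}(n)+n^{2-q}R_{N}^{-}(n^{2})\leq\ln_{q}(n!_{q})
\leq S_{q}(n)+n^{2-q}R_{N}^{+}(n^{2}),\label{ineq}\\
n^{2-q}\left(R_{N}^{+}(n^{2})-R_{N}^{-}(n^{2})\right)
\leq C\min\left\{1,\left(\frac{N}{n}\right)^{q}\right\}\Lambda^{N}.
\end{gather}
The inequalities (\ref{ineq}) contain no unspecified constant. They replace the
gap $1/8$ of \cite{Su04} by a gap of order $\Lambda^{N}$, and by (\ref{main}) no
pair of bounds of this form has a uniform gap of smaller order.

For example, let $N=1$, so that $1/R$ is linear. The function $R_{1}^{-}$
interpolates $F$ at $s=1$ and $s=4$. The function $R_{1}^{+}$ interpolates $F$
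at $s=1$, and $sR_{1}^{+}(s)\rightarrow1/12$ as $s\rightarrow\infty$ by
(\ref{w}) and (\ref{exact}). Since $\theta_{1,q}=\delta_{q}$, (\ref{ineq})
becomes
\begin{equation}
\frac{3n^{2-q}}{(4-n^{2})/\delta_{q}+2^{2-q}(n^{2}-1)/\theta_{2,q}}
\leq\theta_{n,q}\leq\frac{n^{2-q}}{12(n^{2}-1)+1/\delta_{q}},
\end{equation}
where $\theta_{2,q}=\ln_{q}2-S_{q}(2)$.

For comparison, let $R_{N}^{\infty}$ be the Pad\'{e} approximant of $F$ at
infinity, obtained by taking $\omega=1$ in subsection B. For each fixed $n$,
\begin{equation}
F(n^{2})-R_{N}^{\infty}(n^{2})\geq c\,N^{-4n}\qquad(N\geq1),\label{pade}
\end{equation}
where the constants in this paragraph also depend on $n$. To prove this, put
$\xi=n/N$ and $t=N\tau$, and let $\langle\cdot\rangle$ denote the average with
respect to (\ref{chi}). The Green function of the complement of $[-i,i]$ with
pole at infinity equals $\operatorname{arcsinh}\xi\leq\xi$ at the point $\xi$.
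Hence, by subharmonicity,
\begin{equation}
\ln Q(n^{2})^{2}\leq4n+\langle\ln Q(-t^{2})^{2}\rangle.
\end{equation}
The part $t\leq N$ of the integral in (\ref{exact}) equals
$\langle Q(-t^{2})^{2}\psi\rangle$, where
$\psi=\pi w(t)\sqrt{1-\tau^{2}}/(2n\sqrt{1+\xi^{2}})$. By Jensen's inequality,
the left side of (\ref{pade}) is therefore at least
$\exp(\langle\ln\psi\rangle-4n)$. The averages of $|\ln t|$ and
$|\ln(1-\tau^{2})|$ are bounded in $N$, and
$\langle t\rangle=(2n/\pi)\operatorname{arcsinh}(N/n)$. Thus (\ref{w}) gives
$\langle\ln\psi\rangle\geq-4n\ln N-C$, which proves (\ref{pade}). In particular,
the uniform error of the Pad\'{e} formula on $\mathbb{N}$ is at least $cN^{-4}$,
whereas that of (\ref{formula}) with the same degree is at most $C\Lambda^{N}$.

\section{Conclusion}

We have shown that the best rational correction of degree $N$ in $n^{2}$ to the
$q$-Stirling's formula has an error of exact order $\Lambda^{N}$ on the natural
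numbers, with the same $\Lambda=\exp(-2\pi K^{\prime}/K)$ for all $q>0$. This
order is attained by an explicit interpolation formula with positive
coefficients, which also provides upper and lower bounds. Since
$\ln_{1}(n!_{1})=\ln n!$ and $\ln_{2}(n!_{2})=n-\sum_{k=1}^{n}1/k$, the results
apply to the usual factorial and to the harmonic numbers. We have not evaluated
the constants $c$ and $C$ in (\ref{main}). The lower bound concerns rational
functions of $n^{2}$, and the best rate for arbitrary rational functions of $n$
is not determined here.

\appendix

\section{The proof of (\ref{hreal}) and (\ref{himag})}

In the open first quadrant, $h=\operatorname{Re}f$ for an analytic function $f$
with
\begin{equation}
f^{\prime}(z)=\int_{0}^{\infty}\frac{2z\,\nu(u)\,du}{z^{2}-u^{2}}
-2\int_{0}^{1}\frac{2z\,\mu(u)\,du}{z^{2}+u^{2}}.
\end{equation}
We differentiate, use
$\partial_{z}\frac{2z}{z^{2}\mp u^{2}}=\partial_{u}\frac{-2u}{z^{2}\mp u^{2}}$,
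and integrate by parts. By (\ref{deriv}), the substitutions $y=\pm u^{2}$ give
\begin{equation}
f^{\prime\prime}(z)=\frac{6\sqrt{3}}{\pi}\left[
\int_{3}^{\infty}\frac{dy}{(y-z^{2})\sqrt{|\Delta(y)|}}
+\int_{-1}^{0}\frac{dy}{(z^{2}-y)\sqrt{|\Delta(y)|}}\right]
=\frac{6\sqrt{3}}{\sqrt{\Delta(z^{2})}}.
\end{equation}
The last equality is Cauchy's formula for the branch of $1/\sqrt{\Delta(s)}$
which is analytic outside $[-1,0]\cup[3,\infty)$ and positive on $(0,3)$. This
branch is negative on $(-\infty,-1)$ and purely imaginary on the two cuts.

Since $f^{\prime}(z)\rightarrow0$ along the ray $\arg z=\pi/4$ and
$f^{\prime\prime}(z)=O(|z|^{-3})$, we have
$f^{\prime}(z)=-\int_{z}^{\infty}f^{\prime\prime}$. This extends continuously to
the closed quadrant, except for a logarithmic singularity at $0$. The potential
$h$ is continuous, and $h(0)=0$.

On the real axis we obtain $h^{\prime}(\xi)=0$ for $\xi\geq\sqrt{3}$, and
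\begin{equation}
h^{\prime}(\xi)=-\int_{\xi}^{\sqrt{3}}\frac{6\sqrt{3}\,du}{\sqrt{\Delta(u^{2})}}<0
\qquad(0<\xi<\sqrt{3}).
\end{equation}
Integrating and substituting $u=\sqrt{3}\cos\phi$ yields
\begin{equation}
h(\sqrt{3})=-\int_{0}^{\sqrt{3}}\frac{6\sqrt{3}\,du}{\sqrt{(1+u^{2})(3-u^{2})}}
=-3\sqrt{3}K^{\prime}=-\kappa.
\end{equation}
This proves (\ref{hreal}). On the imaginary axis,
\begin{equation}
\frac{d}{d\tau}h(i\tau)=\int_{\tau}^{\infty}\operatorname{Re}f^{\prime\prime}(iu)\,du
=-\int_{\max\{\tau,1\}}^{\infty}
\frac{6\sqrt{3}\,du}{u\sqrt{(u^{2}-1)(u^{2}+3)}}.
\end{equation}
With $u^{-2}=\frac{1}{3}+\frac{2}{3}\cos\phi$, the last integral over
$[1,\infty)$ equals $3\int_{0}^{2\pi/3}d\phi=2\pi$. Hence $g^{\prime}=0$ on
$(0,1]$, and $g^{\prime}$ is strictly increasing on $[1,\infty)$. Since
$g(0)=0$, this proves (\ref{himag}).

\section{The proof of (\ref{disc})}

Up to a constant multiple, and after the translation $y=u^{2}-3$ in case (c),
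the densities of the three measures are comparable to
\begin{equation}
y^{-1/2}(1-y)^{1/2}\ln\frac{2}{y}\ \text{ on }[0,1],\qquad
y^{-1/2}\ \text{ on }\left[0,\tfrac{1}{3}\right],\qquad
\frac{y^{1/2}}{1+y}\ \text{ on }[0,Y^{2}-3].
\end{equation}
For each of these functions, the integral over a subinterval $I$ is comparable
to $|I|$ times the value at the midpoint of $I$, uniformly in $I$ and $Y$. This
value is in turn comparable to the values at the midpoints of the two halves of
$I$. Hence each half of $I$ carries at least a fixed fraction of $\sigma(I)$.
Repeated bisection then gives absolute constants $\beta_{1},\beta_{2}>0$ such
that
\begin{equation}
c\left(\frac{|I^{\prime}|}{|I|}\right)^{\beta_{1}}
\leq\frac{\sigma(I^{\prime})}{\sigma(I)}
\leq C\left(\frac{|I^{\prime}|}{|I|}\right)^{\beta_{2}}
\label{doubling}
\end{equation}
for all intervals $I^{\prime}\subset I\subset J$.

Let $I_{j}$ be the intervals of mass $1$, numbered from left to right, and let
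$d_{j}$ be the distance from $y$ to $I_{j}$. Write $D=\sum_{j}D_{j}$ with
\begin{equation}
D_{j}:=\ln|y-y_{j}|-\int_{I_{j}}\ln|y-v|\,d\sigma(v).
\end{equation}
If $d_{j}>0$, we expand $\ln|y-v|$ about $v=y_{j}$. The linear term has zero
integral and the function is concave, so that
\begin{equation}
0\leq D_{j}\leq\frac{|I_{j}|^{2}}{2d_{j}^{2}}.
\end{equation}
This proves $D(y)\geq0$ for $y\notin J$. If $d_{j}\leq|I_{j}|$, then
(\ref{doubling}) gives
\begin{equation}
D_{j}\leq\ln2+\int_{0}^{\infty}
\sigma\left(\left\{v\in I_{j}:|v-y|<e^{-u}|I_{j}|\right\}\right)du\leq C.
\end{equation}
Thus $D_{j}\leq C|I_{j}|^{2}/(|I_{j}|+d_{j})^{2}$ in all cases.

Let $I_{i}$ be an interval nearest to $y$. For the intervals to its right, put
$J_{k}:=I_{i+1}\cup\cdots\cup I_{i+k}$. Then $\sigma(J_{k})=k$ and
$|I_{i+k}|+d_{i+k}\geq|J_{k}|$. By (\ref{doubling}),
\begin{equation}
\frac{|I_{i+k}|}{|J_{k}|}\leq Ck^{-1/\beta_{1}},\qquad
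|J_{k^{\prime}}|\leq C|J_{k}|\quad(k\leq k^{\prime}\leq2k).
\end{equation}
Therefore, for each integer $a\geq0$,
\begin{equation}
\sum_{2^{a}\leq k<2^{a+1}}D_{i+k}
\leq C\,2^{-a/\beta_{1}}\sum_{2^{a}\leq k<2^{a+1}}\frac{|I_{i+k}|}{|J_{2^{a}}|}
\leq C\,2^{-a/\beta_{1}},
\end{equation}
where only existing intervals are counted. The sum over $a$ is bounded. The
intervals to the left of $I_{i}$ are treated in the same way, and $D_{i}\leq C$.
Hence $D(y)\leq C$.

\end{document}
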